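\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\B}{\mathbb{B}}
\newcommand{\R}{\mathbb{R}^n}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}

\newtheorem*{ThA}{Theorem A}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lem}{Lemma}[section]

\title[A short proof of a characterization of UMD spaces]
{A short proof of the characterization of UMD spaces by Schr\"odinger and Laguerre square functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper we give a short proof of a theorem of Betancor, Castro, Fari\~na and Rodr\'{\i}guez-Mesa: a Banach space is UMD if and only if the $\gamma$-radonifying square functions of the Hermite, Schr\"odinger or Laguerre heat semigroup satisfy two-sided $L^p$-estimates. One argument covers the three operators. A truncation in time bounds each square function pointwise by the Euclidean one plus the maximal function. The converse follows directly from the martingale definition of UMD, without imaginary powers, and needs only one square function, of any order.
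\end{abstract}

\maketitle

\section{Introduction}

Let $\{T_t\}_{t>0}$ be an analytic semigroup on an $L^p$-space, let $\ell\geq1$ be an integer, and put $H=L^2((0,\infty),dt/t)$. The vertical square function of order $\ell$ of $f$ is $x\mapsto\|t^\ell\partial_t^\ell T_t(f)(x)\|_H$. For $1<p<\infty$ its $L^p$-norm is comparable to that of $f$ for many semigroups (\cite{Ste1}), the model being convolution with the heat kernel
$$W_t(x)=(4\pi t)^{-n/2}e^{-|x|^2/(4t)},\quad x\in\R,\ t>0.$$
When $f$ takes values in a Banach space $\B$, replacing absolute values by norms leads to martingale type and cotype (\cite{MTX}). Hyt\"onen \cite{Hy} and Kaiser and Weis \cite{KW} used Gaussian norms instead, and obtained two-sided estimates in UMD spaces.

We recall these notions, regarding complex spaces as real ones. Let $1<p<\infty$ and let $r_1,r_2,\dots$ be independent symmetric random signs. The space $\B$ is UMD if and only if there is $\beta>0$ such that
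\begin{equation}\label{UMD}
\Big\|\sum_{k=1}^m\theta_kd_k\Big\|_{L^p(\B)}\leq\beta\Big\|\sum_{k=1}^md_k\Big\|_{L^p(\B)},\qquad d_k=r_k\,\phi_k(r_1,\dots,r_{k-1}),
\end{equation}
for all $m$, all $\theta_k\in\{-1,1\}$ and all $\phi_k:\{-1,1\}^{k-1}\to\B$. This property does not depend on $p$, and it passes to $\B^*$ (\cite[Section 4.2]{HNVW1}).

We identify a strongly measurable $F:(0,\infty)\to\B$ that is weakly in $H$ with the operator $h\mapsto\int_0^\infty F(t)h(t)\,dt/t$ from $H$ to $\B$. The space $\gamma(H,\B)$ of $\gamma$-radonifying operators is the completion of $H\otimes\B$ for the norm
$$\Big\|\sum_kh_k\otimes b_k\Big\|_\gamma=\Big(\mathbb{E}\Big\|\sum_k\gamma_kb_k\Big\|_\B^2\Big)^{1/2},$$
where the $h_k$ are orthonormal and the $\gamma_k$ are independent standard Gaussians. It embeds contractively in $L(H,\B)$, and
\begin{equation}\label{ideal}
\|h\otimes b\|_\gamma=\|h\|_H\|b\|_\B,\qquad \|\mu F\|_\gamma\leq\|\mu\|_\infty\|F\|_\gamma,\quad \mu\in L^\infty(0,\infty)
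\end{equation}
(\cite[Section 9.1]{HNVW2}).

From now on $\Omega$ is either $\R$ or $(0,\infty)$, with $n=1$ in the second case. If $A$ is an operator on $L^2(\Omega)$ and $W_t^A(x,y)$ is the kernel of $e^{-tA}$, we write
$$\G^\ell_{A,\B}(f)(x,t)=t^\ell\partial_t^\ell\int_\Omega W_t^A(x,y)f(y)\,dy,\quad x\in\Omega,\ t>0.$$
We are interested in the equivalence
\begin{equation}\label{equiv}
\|\G^\ell_{A,\B}(f)\|_{L^p(\Omega,\gamma(H,\B))}\sim\|f\|_{L^p(\Omega,\B)},\quad f\in L^p(\Omega,\B).
\end{equation}
For the Laplacian we shall use the upper estimate. It is \cite[Theorem 4.2]{KW} for the wavelet with Fourier transform $(-|\xi|^2)^\ell e^{-|\xi|^2}$, after the substitution $t\mapsto t^2$.

\begin{ThA}
If $\B$ is UMD, $1<p<\infty$ and $\ell\geq1$, then
$$\|\G^\ell_{-\Delta,\B}(f)\|_{L^p(\R,\gamma(H,\B))}\leq C\|f\|_{L^p(\R,\B)},\quad f\in C_c^\infty(\R)\otimes\B.$$
\end{ThA}

Three operators are considered. The first is the Hermite operator $\cH=-\Delta+|x|^2$ on $\R$, $n\geq1$. The second is the Schr\"odinger operator $\cL=-\Delta+V$ on $\R$, $n\geq3$, where $0\leq V\in L^q_{\rm loc}(\R)$ satisfies, for some $q>n/2$, the reverse H\"older inequality
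\begin{equation}\label{RH}
\av{V^q}{B}^{1/q}\leq C\av{V}{B}\quad\text{for every ball }B.
\end{equation}
Here $\av{\cdot}{B}$ is the average over $B$. The third is the Laguerre operator
$$\cL_\alpha=\frac12\Big(-\frac{d^2}{dx^2}+x^2+\frac{\alpha^2-1/4}{x^2}\Big)\quad\text{on }(0,\infty),\qquad\alpha>-1/2,$$
in the self-adjoint realization with eigenfunctions $e^{-x^2/2}x^{\alpha+1/2}L_k^\alpha(x^2)$, $k\geq0$.

Our purpose is to give a simpler proof of the following result of Betancor, Castro, Fari\~na and Rodr\'{\i}guez-Mesa.

\begin{Th}[{\cite[Theorem 1.1]{BCFR}}]\label{main}
For a Banach space $\B$ the following are equivalent.

$(a)$ $\B$ is UMD.

$(b)$ \eqref{equiv} holds for $A=\cH$, $\ell=1,2$ and every (equivalently, some) $1<p<\infty$.

$(c)$ \eqref{equiv} holds for $A=\cL$, $\ell=1,2$ and every (equivalently, some) $1<p<\infty$.

$(d)$ \eqref{equiv} holds for $A=\cL_\alpha$, $\ell=1,2$ and every (equivalently, some) $1<p<\infty$.
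\end{Th}

In \cite{BCFR} the upper estimates are deduced from Theorem~A by splitting the operators into local and global parts in the space variable. This requires a covering by critical balls, and estimates for the first two time derivatives of the Mehler kernel, of the perturbation formula and of the Laguerre kernel. The converse implications rest on the characterizations of UMD by imaginary powers proved in \cite{BCCR} and \cite{BCrFR}. We know of no other proof. The general results on heat semigroups in \cite{Hy} and \cite{Xu} impose an interpolation hypothesis on $\B$. Van Neerven \cite{Nee1} has recently removed it for the Ornstein--Uhlenbeck semigroup, using $R$-sectoriality and the $H^\infty$-calculus.

We use only two properties of the kernels, and neither involves a derivative. Say that $A$ has \emph{Gaussian bounds} if it is nonnegative and self-adjoint on $L^2(\Omega)$, and $e^{-tA}$ has a real continuous kernel with
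\begin{equation}\tag{G}\label{G}
|W_t^A(x,y)|\leq Ct^{-n/2}e^{-c|x-y|^2/t},\quad x,y\in\Omega,\ t>0.
\end{equation}
Put $\omega(s)=\min\{s,1/s\}$. Say that $\tau:\Omega\to(0,\infty)$ is a \emph{critical time} for $A$ if, for some $\delta>0$,
\begin{equation}\tag{T}\label{T}
\big|W_t^A(x,y)-\chi_{(0,\tau(x))}(t)W_t(x-y)\big|\leq Ct^{-n/2}\,\omega\Big(\frac{t}{\tau(x)}\Big)^\delta,\quad x,y\in\Omega,\ t>0.
\end{equation}
Thus the kernel is nearly Euclidean well before the time $\tau(x)$, and small well after it. No regularity of $\tau$ is required, not even measurability.

\begin{Th}\label{general}
Let $A$ have Gaussian bounds. Fix $1<p<\infty$, an integer $\ell\geq1$ and a Banach space $\B$.

$(i)$ If $\B$ is UMD, and $A$ has a critical time or $A=-\Delta$ on $\R$, then \eqref{equiv} holds.

$(ii)$ If \eqref{equiv} holds, then $\B$ is UMD.
\end{Th}

The point in $(i)$ is to truncate the Euclidean square function in time rather than in space. By \eqref{ideal} this is a contraction at each $x$, so no localization argument is needed. In $(ii)$ we place the martingale differences at very different frequencies. Their square functions then live on almost disjoint time intervals, and the change of signs in \eqref{UMD} is again an instance of \eqref{ideal}. As a by-product, any single order $\ell\geq1$ can replace the pair $\ell=1,2$ in Theorem~\ref{main}.

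Several ingredients come from earlier work. From \cite{BCFR} we keep the comparison with the Laplacian through Theorem~A, the density and duality arguments, and the factorization of the Laguerre kernel. The critical radius $\rho$ is Shen's \cite{Sh}, and splitting time integrals at $\rho(x)^2$ is common in scalar estimates (see \cite{DGMTZ}, and the error terms in \cite{BCFR}). For $\cL$, estimates stronger than \eqref{T} are known (\cite{DZ}, \cite{Ku}), and so are Gaussian bounds for time derivatives (\cite{Da}); we prove the forms we need. The proof of $(ii)$ is a gliding hump argument in the spirit of Aldous \cite{Al} and Bourgain \cite{Bou}. Separated times are also used in \cite{Nee2}, to recover martingale differences from the Walsh semigroup.

Theorem~\ref{general} is proved in Section~\ref{sec:general}. Theorem~\ref{main} follows once \eqref{G} and \eqref{T} are checked, which is done for $\cL$ and $\cH$ in Section~\ref{sec:Sch} and for $\cL_\alpha$ in Section~\ref{sec:Lag}.

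The letters $C$ and $c$ stand for positive constants, independent of $x$, $y$, $t$ and $f$, whose values may vary.

\section{Proof of Theorem~\ref{general}}\label{sec:general}

We abbreviate $\G^\ell_{A,\B}$ to $\G_A$, whatever the target space. We write $\|\cdot\|_p$ and $\|\cdot\|_{p,\gamma}$ for the norms of $L^p(\Omega,\B)$ and $L^p(\Omega,\gamma(H,\B))$, and $K_t^A(x,y)=t^\ell\partial_t^\ell W_t^A(x,y)$. We first show that \eqref{G} and \eqref{T} pass to time derivatives.

\begin{Lem}\label{deriv}
If $A$ has Gaussian bounds, then
\begin{equation}\label{K}
|K_t^A(x,y)|\leq Ct^{-n/2}e^{-c|x-y|^2/t}.
\end{equation}
If moreover $\tau$ is a critical time for $A$, then $E_t(x,y)=K_t^A(x,y)-\chi_{(0,\tau(x))}(t)K_t^{-\Delta}(x,y)$ satisfies, for some $\kappa>0$,
\begin{equation}\label{E}
|E_t(x,y)|\leq C\,\omega\Big(\frac{t}{\tau(x)}\Big)^\kappa\, t^{-n/2}e^{-c|x-y|^2/t}.
\end{equation}
\end{Lem}

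\begin{proof}
Let $a>0$ and $k_x=W_a^A(x,\cdot)$, so that $\|k_x\|_{L^2}\leq Ca^{-n/4}$. The semigroup law, which holds at every point by continuity and \eqref{G}, gives $W_s^A(x,y)=\langle e^{-(s-2a)A}k_x,k_y\rangle$ for $s>2a$. By the spectral theorem this is smooth in $s$, and differentiating at $s=3a$ we get
\begin{equation}\label{crude}
|\partial_s^{\ell+1}W_s^A(x,y)|\leq Cs^{-n/2-\ell-1},\quad s>0.
\end{equation}
The same holds for $-\Delta$.

We now use the Landau--Kolmogorov inequality in the following form. Let $J$ be $[t/2,t]$ or $[t,2t]$, let $0<\varepsilon\leq1$, and let $F$ be a real function with $|F|\leq M\varepsilon$ and $|F^{(\ell+1)}|\leq Mt^{-\ell-1}$ on $J$. Then
\begin{equation}\label{LK}
|t^\ell F^{(\ell)}(t)|\leq C_\ell M\varepsilon^{1/(\ell+1)}.
\end{equation}
Indeed, put $h=t\varepsilon^{1/(\ell+1)}/(2\ell)$ and take the subinterval of $J$ of length $\ell h$ with endpoint $t$. The $\ell$-th difference of $F$ with step $h$ over this subinterval equals $h^\ell F^{(\ell)}(s)$ at one of its points $s$. Hence $|F^{(\ell)}(t)|\leq2^\ell M\varepsilon h^{-\ell}+\ell hMt^{-\ell-1}$, which gives \eqref{LK}.

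Fix $x,y,t$. We apply \eqref{LK} with $M=Ct^{-n/2}$, the bound on $F^{(\ell+1)}$ being supplied by \eqref{crude}. The choice $F(s)=W_s^A(x,y)$, $\varepsilon=e^{-c|x-y|^2/t}$ yields \eqref{K}. For \eqref{E} we take
$$\begin{cases}
F(s)=W_s^A(x,y)-W_s(x-y),\quad J=[t/2,t],&\text{if }t<\tau(x),\\
F(s)=W_s^A(x,y),\quad J=[t,2t],&\text{if }t\geq\tau(x).
\end{cases}$$
In both cases $t^\ell F^{(\ell)}(t)=E_t(x,y)$, and the geometric mean of the bounds given by \eqref{G} and \eqref{T} allows $\varepsilon=\omega(t/\tau(x))^{\delta/2}e^{-c|x-y|^2/t}$.
\end{proof}

Since \eqref{K} holds for every order, we may differentiate under the integral sign. Thus $\G_A(f)(x,t)=\int_\Omega K_t^A(x,y)f(y)\,dy$ for every $f\in L^p(\Omega,\B)$.

\subsection{} \fbox{UMD $\Rightarrow$ \eqref{equiv}}
Let $\tau$ be a critical time for $A$, and let $f\in C_c^\infty(\Omega)\otimes\B$, extended by zero to $\R$. Fix $x\in\Omega$. Then
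$$\G_A(f)(x,t)=\chi_{(0,\tau(x))}(t)\,\G_{-\Delta}(f)(x,t)+\int_\Omega E_t(x,y)f(y)\,dy.$$
Put $t_j=2^j\tau(x)$. Using \eqref{E} on each interval $[t_j,t_{j+1})$ we get
$$\|E_\cdot(x,y)\|_H\leq C\sum_{j\in\mathbb{Z}}2^{-\kappa|j|}\,t_j^{-n/2}e^{-c|x-y|^2/t_j}.$$
Gaussian averages are dominated by the Hardy--Littlewood maximal operator $\mathcal{M}$. So \eqref{ideal} and the triangle inequality give
\begin{align*}
\|\G_A(f)(x,\cdot)\|_\gamma&\leq\|\G_{-\Delta}(f)(x,\cdot)\|_\gamma+\int_\Omega\|E_\cdot(x,y)\|_H\|f(y)\|_\B\,dy\\
&\leq\|\G_{-\Delta}(f)(x,\cdot)\|_\gamma+C\mathcal{M}(\|f\|_\B)(x).
\end{align*}
This is trivially true for $A=-\Delta$ as well. By Theorem~A and the maximal theorem,
\begin{equation}\label{upper}
\|\G_A(f)\|_{p,\gamma}\leq C\|f\|_p.
\end{equation}

Now let $f\in L^p(\Omega,\B)$ be the limit of $f_j\in C_c^\infty(\Omega)\otimes\B$. By \eqref{upper}, $\G_A(f_j)$ converges to some $S$ in $L^p(\Omega,\gamma(H,\B))$, and almost everywhere along a subsequence. By \eqref{K} and H\"older's inequality, $\|\G_A(f_j-f)(x,t)\|_\B\leq Ct^{-n/(2p)}\|f_j-f\|_p$. Hence, for almost every $x$,
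$$S(x)h=\int_0^\infty\G_A(f)(x,t)h(t)\frac{dt}{t}$$
for all $h\in H$ with compact support in $(0,\infty)$. As $S(x)$ is bounded, $\G_A(f)(x,\cdot)$ is weakly in $H$ and represents $S(x)$. So \eqref{upper} holds on $L^p(\Omega,\B)$.

The lower estimate follows by duality. The operator $A$ is injective, because $Au=0$ implies $|u|=|e^{-tA}u|\leq Ct^{-n/4}\|u\|_{L^2}$ for all $t>0$. Also, $\int_0^\infty(t\lambda)^{2\ell}e^{-2t\lambda}\,dt/t=4^{-\ell}\Gamma(2\ell)$ for $\lambda>0$. The spectral theorem and bilinearity therefore give
$$\frac{\Gamma(2\ell)}{4^\ell}\int_\Omega\langle g,f\rangle\,dx=\int_\Omega\int_0^\infty\langle\G_A(g)(x,t),\G_A(f)(x,t)\rangle\frac{dt}{t}\,dx$$
for $f\in C_c^\infty(\Omega)\otimes\B$ and $g\in C_c^\infty(\Omega)\otimes\B^*$. For almost every $x$ we can write $\G_A(f)(x,\cdot)=\sum h_k\otimes b_k$ and $\G_A(g)(x,\cdot)=\sum h_k\otimes b_k^*$ with one finite orthonormal system $(h_k)$. The inner integral then equals $\mathbb{E}\langle\sum\gamma_kb_k^*,\sum\gamma_kb_k\rangle$, so its modulus is at most the product of the two $\gamma$-norms. Using \eqref{upper} for $\B^*$ and $p'$ we obtain
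$$\Big|\int_\Omega\langle g,f\rangle\,dx\Big|\leq C\|g\|_{L^{p'}(\Omega,\B^*)}\|\G_A(f)\|_{p,\gamma}.$$
The supremum over $g$ gives $\|f\|_p\leq C\|\G_A(f)\|_{p,\gamma}$, and \eqref{upper} extends this to all $f\in L^p(\Omega,\B)$. This proves $(i)$.

\subsection{} \fbox{\eqref{equiv} $\Rightarrow$ UMD}
Suppose that $\B\neq\{0\}$ and that $C_1^{-1}\|f\|_p\leq\|\G_A(f)\|_{p,\gamma}\leq C_2\|f\|_p$ for all $f\in L^p(\Omega,\B)$. Let $Q=(0,1)^n\subset\Omega$. We realize the random signs as $r_N(x)=\chi_Q(x)\operatorname{sign}\sin(2^N\pi x_1)$, $N\geq1$.

For every bounded measurable scalar function $h$ vanishing outside $Q$ we have
\begin{gather}
\lim_{a\to0}\|\chi_{(0,a]}\G_A(h)\|_{L^p(\Omega,H)}=0,\label{small}\\
\lim_{N\to\infty}\|\chi_{(a,\infty)}\G_A(r_Nh)\|_{L^p(\Omega,H)}=0,\quad a>0.\label{large}
\end{gather}
Both follow by dominated convergence. For \eqref{small}, the hypothesis applied to $h\otimes b$, $b\neq0$, shows that $\G_A(h)\in L^p(\Omega,H)$. For \eqref{large}, the $r_N$ are orthonormal, so $\G_A(r_Nh)(x,t)\to0$ for every $(x,t)$. Moreover, by \eqref{K},
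$$\chi_{(a,\infty)}(t)\,|\G_A(r_Nh)(x,t)|\leq C\|h\|_\infty\,\chi_{(a,\infty)}(t)\,t^{-n/2}e^{-c\operatorname{dist}(x,Q)^2/t}.$$
The $H$-norm of the right side is at most $C\|h\|_\infty(\sqrt a+\operatorname{dist}(x,Q))^{-n}$, which is in $L^p(\Omega)$ because $p>1$.

Let $\phi_k$ and $\theta_k$, $1\leq k\leq m$, be as in \eqref{UMD}, and let $\varepsilon>0$. We choose inductively integers $N_1<\dots<N_m$ and times $\infty=a_0>a_1>\dots>a_m>0$ so that the functions $f_k=r_{N_k}\phi_k(r_{N_1},\dots,r_{N_{k-1}})$, taken to be zero outside $Q$, satisfy
\begin{equation}\label{hump}
\|\chi_{(a_{k-1},\infty)}\G_A(f_k)\|_{p,\gamma}\leq\varepsilon,\qquad\|\chi_{(0,a_k]}\G_A(f_k)\|_{p,\gamma}\leq\varepsilon.
\end{equation}
At step $k$ the function $\phi_k(r_{N_1},\dots,r_{N_{k-1}})$ is a fixed finite sum of terms $h\otimes b$. So \eqref{large} gives the first inequality for $N_k$ large (it is empty for $k=1$). Then \eqref{small} gives the second for $a_k$ small.

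Put $\mu=\sum_k\theta_k\chi_{(a_k,a_{k-1}]}$. We have
$$\G_A\Big(\sum_k\theta_kf_k\Big)=\mu\,\G_A\Big(\sum_kf_k\Big)+\sum_k(\theta_k-\mu)\,\G_A(f_k).$$
Here $|\mu|\leq1$, while $\theta_k-\mu$ is bounded by $2$ and vanishes on $(a_k,a_{k-1}]$. By \eqref{ideal} and \eqref{hump},
$$C_1^{-1}\Big\|\sum_k\theta_kf_k\Big\|_p\leq\Big\|\G_A\Big(\sum_kf_k\Big)\Big\|_{p,\gamma}+4m\varepsilon\leq C_2\Big\|\sum_kf_k\Big\|_p+4m\varepsilon.$$
Whatever the $N_k$ are, $(f_k)$ has on $Q$ the same joint distribution as $(d_k)$. We may thus replace $f_k$ by $d_k$ in the two outer terms and let $\varepsilon\to0$. This gives \eqref{UMD} with $\beta=C_1C_2$, and proves $(ii)$.\qed

\section{Proof of Theorem~\ref{main} for the Schr\"odinger and Hermite operators}\label{sec:Sch}

Here we obtain $(a)\Leftrightarrow(b)$ and $(a)\Leftrightarrow(c)$ together, by allowing any $n\geq1$ and any $V\geq0$ that satisfies \eqref{RH} with $q>\max\{1,n/2\}$. The case $V=0$ is contained in Theorem~\ref{general}, so we assume $V\not\equiv0$.

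We use two classical facts. First, by the Feynman--Kac formula (see \cite[Section 6]{BHL}), the kernel $W_t^\cL$ is continuous and $0\leq W_t^\cL(x,y)\leq W_t(x-y)$. In particular $\cL$ has Gaussian bounds. The same formula gives Duhamel's identity
\begin{equation}\label{Duhamel}
W_t(x-y)-W_t^\cL(x,y)=\int_0^t\int_{\R}W_s^\cL(x,z)V(z)W_{t-s}(z-y)\,dz\,ds.
\end{equation}
Second, \eqref{RH} makes $V$ a Muckenhoupt weight (\cite[Chapter V, \S5]{Ste2}). Thus $V>0$ almost everywhere, $V\,dx$ is doubling, and there is $\eta>0$ such that
\begin{equation}\label{Ap}
\av{V^{-\eta}}{B}\leq C\av{V}{B}^{-\eta}\quad\text{for every ball }B.
\end{equation}

Put $\sigma=n/(2q)<1$. H\"older's inequality and \eqref{RH} give
\begin{equation}\label{growth}
\av{V}{B(x,r)}\leq C(R/r)^{2\sigma}\av{V}{B(x,R)},\quad0<r\leq R.
\end{equation}
So the continuous function $r\mapsto r^2\av{V}{B(x,r)}$ tends to $0$ as $r\to0$ and to $\infty$ as $r\to\infty$. Let $\rho(x)$ be any radius at which it equals $1$.

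\begin{Prop}\label{Sch}
The function $\rho^2$ is a critical time for $\cL$.
\end{Prop}

\begin{proof}
Fix $x$ and write $\rho=\rho(x)$. The potential $\rho^2V(x+\rho\,\cdot)$ has the same doubling constant as $V$ and the same constants in \eqref{RH} and \eqref{Ap}. Its heat kernel at $(0,y)$ is $\rho^nW^\cL_{\rho^2t}(x,x+\rho y)$. We may therefore assume that $x=0$ and $\rho=1$, provided our estimates depend only on these constants, $n$, $q$ and $\eta$.

Now $\av{V}{B(0,1)}=1$. By \eqref{growth} and doubling there is $D>0$ such that $cR^{-2\sigma}\leq\av{V}{B(0,R)}\leq CR^D$ for $R\geq1$. Inserting this in \eqref{RH} and \eqref{Ap} and summing over dyadic annuli, we get
\begin{equation}\label{V}
\|Ve^{-|\cdot|}\|_{L^q}\leq C,\qquad\int_{\R}W_s(z)V(z)^{-\eta}\,dz\leq Cs^{\sigma\eta},\quad s\geq1.
\end{equation}

Let $t<1$. For $s<1$ we have $W_s^\cL(0,z)\leq W_s(z)\leq Ce^{-|z|}W_{2s}(z)$. Also $\|W_s\|_{L^{q'}}=Cs^{-\sigma}$ and $\|W_s\|_\infty=Cs^{-n/2}$. By \eqref{Duhamel}, H\"older's inequality and \eqref{V},
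\begin{align*}
0\leq W_t(y)-W_t^\cL(0,y)&\leq C\int_0^t\|W_{2s}(\cdot)W_{t-s}(\cdot-y)\|_{L^{q'}}\,ds\\
&\leq Ct^{-n/2}\int_0^t\min\{s,t-s\}^{-\sigma}\,ds\leq Ct^{-n/2}\,t^{1-\sigma}.
\end{align*}

For $1\leq t<4$, \eqref{T} follows from \eqref{G}. Let $t\geq4$, and put
$$u(s)=\int_{\R}W_s^\cL(0,z)\,dz,\qquad v(s)=\int_{\R}W_s^\cL(0,z)V(z)\,dz.$$
Integrating \eqref{Duhamel} in $y$ shows that $\int_0^tv(s)\,ds\leq1$. Hence $v(s)\leq4/t$ for some $s\in(t/4,t/2)$. We apply H\"older's inequality, for the measure $W_s^\cL(0,z)\,dz$, to the product $1=V^{\eta/(1+\eta)}(V^{-\eta})^{1/(1+\eta)}$. With \eqref{V} this gives
$$u(s)^{1+\eta}\leq v(s)^\eta\int_{\R}W_s(z)V(z)^{-\eta}\,dz\leq Ct^{-(1-\sigma)\eta}.$$
Therefore, with $\delta=(1-\sigma)\eta/(1+\eta)$,
$$W_t^\cL(0,y)=\int_{\R}W_s^\cL(0,z)W_{t-s}^\cL(z,y)\,dz\leq Ct^{-n/2}u(s)\leq Ct^{-n/2}\,t^{-\delta}.$$
Since $\delta\leq1-\sigma$, \eqref{T} holds for all $t>0$.
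\end{proof}

Theorem~\ref{general} now gives $(a)\Leftrightarrow(c)$. For $V(z)=|z|^2$, in any dimension,
\begin{equation}\label{Hermite}
\av{V}{B(x,r)}\geq|x|^2+\frac{r^2}{3}\geq\frac14\sup_{B(x,r)}V.
\end{equation}
So \eqref{RH} holds for every $q$, and $(a)\Leftrightarrow(b)$ follows as well.

\section{Proof of Theorem~\ref{main} for Laguerre operators}\label{sec:Lag}

It remains to prove $(a)\Leftrightarrow(d)$. Put $A=2\cL_\alpha$. Then $\G_A(f)(x,t)=\G_{\cL_\alpha}(f)(x,2t)$, and dilations are unitary on $H$. So \eqref{equiv} is the same statement for $A$ and for $\cL_\alpha$.

Let $\cH$ be the Hermite operator on $\mathbb{R}$, and let $\tau_\cH=\rho^2$ be its critical time from Proposition~\ref{Sch}. By \eqref{Hermite}, $\rho^4\leq3$, so $\tau_\cH<2$.

\begin{Prop}\label{Lag}
The operator $A=2\cL_\alpha$ has Gaussian bounds, and $\tau(x)=\min\{\tau_\cH(x),x^2\}$ is a critical time for it.
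\end{Prop}

\begin{proof}
The Mehler formulas \cite[(1.1.36) and (1.1.47)]{Th} give, for $x,y,t>0$,
$$W_t^A(x,y)=W_t^\cH(x,y)\,g(\xi),\qquad\xi=\frac{xy}{\sinh2t},\qquad g(\xi)=\sqrt{2\pi\xi}\,e^{-\xi}I_\alpha(\xi),$$
where $I_\alpha$ is the modified Bessel function. Its behavior at $0$ and at $\infty$ (\cite[pp.~108 and 123]{Leb}) shows that
$$0\leq g(\xi)\leq C\min\{1,\xi^{\alpha+1/2}\},\qquad|g(\xi)-1|\leq C/\xi,\qquad\xi>0.$$
In particular $0\leq W_t^A(x,y)\leq CW_t^\cH(x,y)\leq CW_t(x-y)$, which is \eqref{G}.

Let $t<\tau(x)$. Then $t<2$, so $\sinh2t\leq Ct$. If $y\geq x/2$, then $|g(\xi)-1|\leq Ct/x^2$. If $y<x/2$, we use instead that $g$ is bounded and $W_t(x-y)\leq Ct^{-1/2}e^{-x^2/(16t)}$. In both cases
$$|W_t^A(x,y)-W_t^\cH(x,y)|\leq Ct^{-1/2}\frac{t}{x^2}\leq Ct^{-1/2}\frac{t}{\tau(x)}.$$
Adding \eqref{T} for $\cH$, and recalling that $\tau\leq\tau_\cH$, we get \eqref{T} for $A$ in this range.

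Let $t\geq\tau(x)$. If $\tau(x)=\tau_\cH(x)$, then \eqref{T} follows from $W_t^A\leq CW_t^\cH$. Otherwise $\tau(x)=x^2\leq t$, and
$$\xi\leq\frac{xy}{2t}\leq\frac{x}{\sqrt t}\Big(1+\frac{|x-y|}{\sqrt t}\Big).$$
The Gaussian absorbs any power of the last factor, so
$$W_t^A(x,y)\leq CW_t(x-y)\,\xi^{\alpha+1/2}\leq Ct^{-1/2}\Big(\frac{\tau(x)}{t}\Big)^{(2\alpha+1)/4}.$$
This exponent is positive because $\alpha>-1/2$. Hence \eqref{T} holds, with $\delta$ the smallest of the exponents obtained.
\end{proof}

Theorem~\ref{general} gives $(a)\Leftrightarrow(d)$, and the proof of Theorem~\ref{main} is complete.\qed

\end{document}
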